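\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The Morse index of Hamiltonian stationary surfaces]
{The Morse index of Hamiltonian stationary Lagrangian tori and Klein bottles}
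\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary multipliers on the spectral curve of a Hamiltonian stationary
torus in $\C^2$ form a circle. We show that the Morse index and the nullity
of the torus, and likewise those of a Hamiltonian stationary Klein bottle, are
given by exact formulae in the numbers of lattice points inside and on this
circle. It follows that the embedded products of two round circles are the only
Hamiltonian stable tori in $\C^2$, that no Klein bottle is stable, and that up
to similarity exactly one of these surfaces has index one. In particular, the
area has no local minimum in the Hamiltonian isotopy class of a Chekanov torus.
\end{abstract}

\section{Introduction}

A normal vector field along a Lagrangian immersion $f\colon M\to\C^n$
corresponds, by contraction with the symplectic form, to a 1--form on $M$, and
a deformation of $f$ is called Hamiltonian if this form is exact at all times.
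The critical points of the volume under such deformations are the
\emph{Hamiltonian stationary} immersions of Oh \cite{oh}, and they are
\emph{Hamiltonian stable} if the second variation is nonnegative. Oh proved
that products of round circles are stable, and conjectured that they minimize
volume in their Hamiltonian isotopy classes. They thus play the role which
round spheres have in the isoperimetric problem. There, a theorem of Barbosa
and do Carmo \cite{bdc} says that no other closed critical point is stable, and
one would like to know whether the same is true here. The question matters
beyond flat space: by Joyce, Lee and Schoen \cite{jls}, a compact stable
example in $\C^n$ whose Jacobi fields all come from rigid motions gives stable
examples in every compact symplectic $2n$--manifold with a compatible metric.

We study this question for surfaces in $\C^2$. Spheres and projective planes
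cannot be Hamiltonian stationary, and to our knowledge every closed immersed
example in the literature is a torus or a Klein bottle. These were classified
by H\'elein and Romon \cite{hr_spinors}, \cite{hr_tori}, and the tori come in
families of arbitrarily large dimension. Little was known about their
second variation. Castro and Urbano \cite{cu} found unstable tori among those
with a one--parameter group of symmetries. Anciaux \cite{anciaux} showed that a
product torus has least area among the Hamiltonian stationary tori in its
class, which does not exclude further local minima. Stability has been decided
for Hamiltonian stationary cones \cite{sw}, see also \cite{glo}, and for
Hamiltonian stationary self--shrinkers \cite{shrinkers}; for minimal Lagrangian
surfaces in the complex projective plane see \cite{urbano}. For a general torus
in $\C^2$ the Jacobi operator has order four and nonconstant coefficients, so
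that neither nodal domains nor separation of variables are available.

Our starting point is the description by Leschke and Romon \cite{lr} of the
multiplier spectral curve of a Hamiltonian stationary torus. They view $f$ as a
holomorphic section of a quaternionic line bundle and gauge by half of the
Lagrangian angle $\beta$, after which the holomorphic structure has constant
coefficients. The unitary multipliers of holomorphic sections then trace out a
circle in the dual torus, and holomorphic sections are counted by the lattice
points on this circle.

We show that the lattice points \emph{inside} the circle count the unstable
directions. Let $I$ be the number of harmonic 1--forms $\theta$ on the torus
with periods in $2\pi\Z$ and $|\theta-\frac12d\beta|<|\frac12d\beta|$, and let
$B$ be the number of those for which equality holds. A torus which covers a
product of round circles has index $2I$ and nullity $2B-2$; this is a direct
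computation. Our main result is that every other Hamiltonian stationary torus
has index $2I+1$ and nullity $2B-3$, and that every Hamiltonian stationary
Klein bottle has index $I-1$ and nullity $B+1$, where now $I$ and $B$ belong to
the orientation cover. That the induced metric drops out is reminiscent of
minimal surfaces in $\R^3$, whose index depends only on the Gauss map
\cite{fc}.

For the proof we write the gauged holomorphic structure as $D-1$ with a flat
Dirac operator $D$, and express the quadratic form of $D-\nu$ in a frame
adapted to $f$. Eliminating the tangential components leaves a decreasing
family of quadratic forms on 1--forms. At $\nu=0$ the Hodge star reverses its
sign, and as $\nu\to1$ it tends to the second variation of area. The index is
therefore obtained by counting the eigenvalues of $D$ between $0$ and $1$. The
elimination is in the spirit of the min--max principle for Dirac operators
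\cite{des}, and the count uses the saddle point reduction of Amann and Zehnder
\cite{az}. On a Klein bottle there is no Hodge star, and we have to vary the
multiplier as well.

As a consequence, the embedded products of two round circles are the only
closed Hamiltonian stable surfaces in $\C^2$ of nonnegative Euler
characteristic. Hence the Hamiltonian isotopy class of a Chekanov torus
\cite{chekanov} contains no area minimizer, not even a local one. We also list
the surfaces of index one and two and those which are rigid in the sense of
\cite{jls}, and we compare the index with the Willmore energy. Surfaces of
negative Euler characteristic are not treated here.

\section{Holomorphic sections and the Dirac operator}
\label{sec:holo}

We first derive, in a normalization suited to the second variation, the facts
from \cite{hr_tori} and \cite{lr} which we need. Let $\ip{\cdot}{\cdot}$ denote
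the real Euclidean product, so that the symplectic form of $\C^2$ is
$\ip{i\,\cdot}{\cdot}$, and put
\[
J(a_1,a_2)=(-\bar a_2,\bar a_1),\qquad K=iJ\,.
\]
Then $i,J,K$ are anticommuting orthogonal complex structures on $\R^4=\C^2$.
All surfaces are connected, and dimensions are real unless stated otherwise.

The Lagrangian angle of an oriented Lagrangian immersion $f\colon M\to\C^2$ is
defined by $f^*(dz_1\wedge dz_2)=e^{i\beta}dA$. The trace of the second
fundamental form is $H=i\,df(\nabla\beta)$, and $f$ is Hamiltonian stationary
if and only if $d\beta$ is harmonic \cite{oh}. If $M$ is closed then
$d\beta\not\equiv0$, because $\C^2$ contains no closed minimal surface. This
excludes the sphere and the projective plane. On a torus $T=\C/\Gamma$ the form
$d\beta$ is constant, and we choose the conformal coordinate $z=x+iy$ such that
\[
\beta=2x\,.
\]
The vectors $f_x,f_y$ are Hermitian orthogonal, of the same length, and have
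determinant $e^{i\beta}|f_x|^2$. In other words, $v=f$ solves
\begin{equation}\label{eq:holo}
v_y=Nv_x,\qquad N=e^{2ix}J\,.
\end{equation}
As in \cite{lr}, the solutions $v\colon T\to\C^2$ of \eqref{eq:holo} are called
\emph{holomorphic sections}.

Let $\Gamma^*=\{\xi\in\C\mid\ip\xi\gamma\in2\pi\Z\text{ for all }
\gamma\in\Gamma\}$. Since $e^{i\beta}$ is defined on $T$ we have
$2\in\Gamma^*$, so that the translated lattice $\Lambda=1+\Gamma^*$ is
symmetric about the origin. The two numbers of the introduction are
\[
I=\#\{\delta\in\Lambda\mid|\delta|<1\}\quad\text{and}\quad
B=\#\{\delta\in\Lambda\mid|\delta|=1\}\,.
\]
For any map $v\colon T\to\C^2$ the gauged section $\varphi=e^{-ix}v$ is
periodic up to sign, and its Fourier frequencies lie in $\Lambda$. Since $J$ is
antilinear,
\begin{equation}\label{eq:gauge}
ie^{-ix}(v_x+Nv_y)=(D-1)\varphi,\qquad D=i\partial_x+K\partial_y\,.
\end{equation}
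Thus $v$ is holomorphic if and only if $D\varphi=\varphi$. The operator $D$ is
symmetric with respect to $dx\,dy$, it anticommutes with $J$, and
$D^2=-\partial_x^2-\partial_y^2$. For $\delta\in\Lambda\setminus\{0\}$ it
preserves the 8--dimensional space
\[
V_\delta=V_{-\delta}
=\{\cos\ip\delta z\,a+\sin\ip\delta z\,b\mid a,b\in\C^2\}\,,
\]
on which it therefore has the eigenvalues $\pm|\delta|$, each with multiplicity
four. If $0\in\Lambda$, the constants form a 4--dimensional kernel. This shows:

\begin{lemma}\label{lem:spectrum}
The multiplicities $\mu(\nu)=\dim\ker(D-\nu)$ satisfy
\[
\tfrac12\mu(0)+\sum_{0<\nu<1}\mu(\nu)=2I\quad\text{and}\quad\mu(1)=2B\,.
\]
\end{lemma}

The holomorphic sections which belong to $\delta=\pm1$ are the constants. Let
$\Lambda_+$ be the set of all $\delta=e^{i\alpha}\in\Lambda$ with
$0<\alpha<\pi$. Substituting into \eqref{eq:holo}, one finds that the
holomorphic sections which belong to $\delta\in\Lambda_+$ are
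\begin{equation}\label{eq:mono}
v_{\delta,a}=\sin\tfrac\alpha2\;e^{i\ip{1+\delta}z}\,a
+\cos\tfrac\alpha2\;e^{i\ip{1-\delta}z}\,Ja,\qquad a\in\C^2\,.
\end{equation}
Up to translation, every Hamiltonian stationary torus is hence of the form
\[
f=\sum_{\delta\in\Lambda_+}v_{\delta,a_\delta}\,,
\]
and every such sum which is an immersion is Hamiltonian stationary.

\begin{definition}
The torus $f$ is \emph{homogeneous} if exactly one $a_\delta$ is nonzero. A
\emph{product torus} is the image of $S^1(r_1)\times S^1(r_2)\subset\C^2$ under
a unitary motion.
\end{definition}

By \eqref{eq:mono} the homogeneous tori are the coverings of product tori, with
$r_1/r_2=\tan\frac\alpha2$. They can also be recognized by periods. To a map
$v\colon T\to\C^2$ we assign the 1--form
\[
\eta_v=\ip{i\,df}{v}\,,
\]
which records the component of $v$ normal to $f$.

\begin{lemma}\label{lem:periods}
If $v$ is holomorphic then $\eta_v$ is closed, and $\eta_f$ is not exact. If
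$f$ is not homogeneous, every class in $H^1(T,\R)$ contains a form $\eta_v$
with $v$ holomorphic.
\end{lemma}

\begin{proof}
Since $N$ is skew and anticommutes with $i$,
\[
d\eta_v(\partial_x,\partial_y)=\ip{iNf_x}{v_x}-\ip{if_x}{Nv_x}=0\,.
\]
The class of a closed form on $T$ is represented by its mean value. The
frequencies $1\pm\delta$, $\delta\in\Lambda_+$, are distinct and nonzero, and
$(1+\delta)\sin^2\frac\alpha2+(1-\delta)\cos^2\frac\alpha2=1-\delta\cos\alpha$.
Therefore the mean value of $\eta_v$ for $v=v_{\delta,b}$ is
\[
-\ip{a_\delta}{b}\sin\alpha\;(\sin\alpha\,dx-\cos\alpha\,dy)\,.
\]
For $v=f$ the coefficient of $dx$ is thus
$-\sum|a_\delta|^2\sin^2\alpha\neq0$. Moreover, two different angles in
$(0,\pi)$ give independent forms $\sin\alpha\,dx-\cos\alpha\,dy$.
\end{proof}

\section{The second variation}
\label{sec:second}

Let $f\colon M\to\C^2$ be a closed Hamiltonian stationary surface, and let
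$C=\ip{\nabla df}{i\,df}$ be its cubic form, which is totally symmetric. By
\cite{oh}, the second derivative of the area along a Hamiltonian deformation
with initial normal velocity $i\,df(\nabla h)$ is
\begin{equation}\label{eq:oh}
Q(dh)=\int_M\Big((\Delta h)^2-2C(\nabla h,\nabla h,\nabla\beta)
+\ip{\nabla h}{\nabla\beta}^2\Big)\,dA\,,
\end{equation}
where all operations refer to the induced metric. The \emph{index} $\ind f$ is
the largest dimension of a space of exact forms on which $Q$ is negative
definite, the \emph{nullity} $\nul f$ is the dimension of the kernel of $Q$ on
exact forms, and $f$ is \emph{stable} if $\ind f=0$. Here the kernel of a
quadratic form is that of the associated bilinear form. As usual, $h$ is an
arbitrary function on $M$; if $f$ is an embedding, these are the restrictions
of Hamiltonians on $\C^2$.

Now let $M=T$ be a torus as in Section \ref{sec:holo}, with induced metric
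$\rho\,|dz|^2$. From here on integrals are taken over $T$ with respect to
$dx\,dy$, and the indices $1,2$ refer to $x,y$. The functions
$c_{jkl}=C_{jkl}/\rho$ are determined by
$(f_{jk})^\perp=\sum_lc_{jkl}\,if_l$, and $\rho H=2if_x$ gives
\begin{equation}\label{eq:trace}
c_{111}+c_{122}=2,\qquad c_{112}+c_{222}=0\,.
\end{equation}
For a 1--form $\eta=\eta_1dx+\eta_2dy$ we use the flat expressions
\[
|\eta|^2=\eta_1^2+\eta_2^2,\quad
\dv\eta=\partial_x\eta_1+\partial_y\eta_2,\quad
\curl\eta=\partial_x\eta_2-\partial_y\eta_1\,,
\]
and we put
\[
P(\eta)=2|\eta|^2+4\eta_1^2-4\sum_{k,l}c_{1kl}\,\eta_k\eta_l\,.
\]
By \eqref{eq:trace} the quadratic form $P$ is trace free at every point, that
is, $P(*\eta)=-P(\eta)$. With $\nabla\beta=2\rho^{-1}\partial_x$, equation
\eqref{eq:oh} reads
\begin{equation}\label{eq:Q}
Q(\eta)=\int\frac1\rho\Big((\dv\eta)^2+P(\eta)-2|\eta|^2\Big)\,.
\end{equation}
We use this formula to define $Q$ on the Hilbert space $\HH$ of all 1--forms of
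class $W^{1,2}$, and denote by $\ZZ\subset\HH$ the subspace of closed forms.
Passing from smooth exact forms to those in $\HH$ changes neither the index, by
density, nor the nullity, by elliptic regularity.

Since $f$ is a Lagrangian immersion, every map $v\colon T\to\C^2$ can be
written uniquely as $v=df(X)+i\,df(Y)$ with vector fields $X,Y$, and then
$\eta_v=\rho(Y_1dx+Y_2dy)$. We may therefore identify the gauged section
$\varphi=e^{-ix}v$ with the pair $(X,\eta)$, $\eta=\eta_v$. The following
identity links the Dirac operator to the second variation.

\begin{prop}\label{prop:identity}
For every smooth section $\varphi=(X,\eta)$ and all $\nu\in\R$ the quadratic
form $\DD_\nu(\varphi)=2\int\ip\varphi{(D-\nu)\varphi}$ is given by
\begin{equation}\label{eq:identity}
\begin{split}
\DD_\nu(X,\eta)=\int\Big(&-4X_1\dv\eta-4X_2\curl\eta-2(1+\nu)\rho X_1^2\\
&+2(1-\nu)\rho X_2^2+\frac{P(\eta)-2\nu|\eta|^2}\rho\Big)\,.
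\end{split}
\end{equation}
\end{prop}

\begin{proof}
Since $|\varphi|^2=\rho(X_1^2+X_2^2)+|\eta|^2/\rho$, it suffices to treat
$\nu=1$. With $Z=X+iY$ we have $v=\sum Z_kf_k$ and
\[
v_j=\sum_kA_{jk}f_k,\qquad A_{jk}=(\nabla_jZ)_k+i\sum_lc_{jkl}Z_l\,,
\]
where $\nabla$ is the Levi--Civita connection of $\rho|dz|^2$. The map $N$ is
antilinear with $Nf_x=f_y$ and $Nf_y=-f_x$, so that
\[
v_x+Nv_y=(A_{11}-\bar A_{22})f_x+(A_{12}+\bar A_{21})f_y\,.
\]
Using \eqref{eq:trace} and the conformality of the metric, the two coefficients
are
\begin{align*}
A_{11}-\bar A_{22}&=\partial_xX_1-\partial_yX_2+2Y_1-2\sum_lc_{11l}Y_l
+i\Big(\frac{\dv\eta}\rho+2X_1\Big)\,,\\
A_{12}+\bar A_{21}&=\partial_xX_2+\partial_yX_1-2\sum_lc_{12l}Y_l
+i\,\frac{\curl\eta}\rho\,.
\end{align*}
By \eqref{eq:gauge} we have $\ip\varphi{(D-1)\varphi}=\ip v{i(v_x+Nv_y)}$, and
this equals
\begin{multline*}
-X_1\dv\eta-X_2\curl\eta-2\rho X_1^2+\frac{P(\eta)-2|\eta|^2}{2\rho}\\
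+\eta_1(\partial_xX_1-\partial_yX_2)+\eta_2(\partial_xX_2+\partial_yX_1)\,.
\end{multline*}
The second line differs from $-X_1\dv\eta-X_2\curl\eta$ by a divergence.
\end{proof}

Equation \eqref{eq:identity} extends $\DD_\nu$ to a bounded form on
$L^2\times\HH$. An element of its kernel is a weak solution of
$D\varphi=\nu\varphi$, so that $\ker\DD_\nu=\ker(D-\nu)$. No derivatives of $X$
occur, and for $0\le\nu<1$ we complete the squares:
\begin{equation}\label{eq:squares}
\begin{split}
\DD_\nu(X,\eta)=Q_\nu(\eta)
&-2(1+\nu)\int\rho\Big(X_1+\frac{\dv\eta}{(1+\nu)\rho}\Big)^2\\
&+2(1-\nu)\int\rho\Big(X_2-\frac{\curl\eta}{(1-\nu)\rho}\Big)^2\,,
\end{split}
\end{equation}
where
\begin{equation}\label{eq:Qnu}
Q_\nu(\eta)=\int\frac1\rho\Big(\frac{2(\dv\eta)^2}{1+\nu}
-\frac{2(\curl\eta)^2}{1-\nu}+P(\eta)-2\nu|\eta|^2\Big)\,.
\end{equation}
The family $Q_\nu$ decreases in $\nu$, and on closed forms it tends to $Q$ as
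$\nu\to1$. Since the Hodge star interchanges $(\dv\eta)^2$ and $(\curl\eta)^2$,
we also have
\begin{equation}\label{eq:star}
Q_0(*\eta)=-Q_0(\eta)\,.
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0\le\nu<1$ the map $(X,\eta)\mapsto\eta$ is an isomorphism from
$\ker(D-\nu)$ to $\ker Q_\nu$. It maps $\ker(D-1)$ onto $\ker(Q|_\ZZ)$, and in
this case its kernel is spanned by the holomorphic section $v=f_y$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:squares}. For $\nu=1$ we have
\[
\DD_1(X,\eta)=Q(\eta)-\int\rho\Big(2X_1+\frac{\dv\eta}\rho\Big)^2
-4\int X_2\curl\eta\,.
\]
Hence $(X,\eta)$ lies in the kernel of $\DD_1$ if and only if
$X_1=-\dv\eta/2\rho$, the form $\eta$ is closed, and
\begin{equation}\label{eq:multiplier}
Q(\eta,\eta')=2\int X_2\curl\eta'\quad\text{for all }\eta'\in\HH\,.
\end{equation}
This implies $\eta\in\ker(Q|_\ZZ)$. Conversely, for such $\eta$ the functional
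$Q(\eta,\cdot)$ descends to $\HH/\ZZ$, which $\curl$ maps isomorphically to the
space of $L^2$ functions of mean zero. Thus \eqref{eq:multiplier} has a
solution $X_2\in L^2$, unique up to a constant.
\end{proof}

The forms $Q_\nu$ have infinite index, so we reduce them to finite dimensions.
Let $F\subset\HH$ be the space of forms whose Fourier frequencies lie in a
given finite set, which contains all frequencies in a large disk. Its
orthogonal complement splits as $G=G_+\oplus G_-$ into exact and coexact forms,
and $F=F_+\oplus F_-$ splits into closed and coexact forms. If the disk is
large enough, the terms of order zero in \eqref{eq:Qnu} are dominated on
$G_\pm$ by the first two terms. There is then a constant $c>0$ such that
\[
Q_\nu\ge Q\ge c\|\cdot\|^2\ \text{ on }G_+\quad\text{and}\quad
Q_\nu\le-c\|\cdot\|^2\ \text{ on }G_-
\]
for all $\nu\in[0,1)$. For $g_\pm\in G_\pm$ this gives
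$Q_\nu(g_++g_-,g_+-g_-)\ge c\|g_++g_-\|^2$, so that $Q_\nu$ is represented on
$G$ by an invertible operator. For each $\zeta\in F$ the form $Q_\nu$ therefore
has a unique critical point on $\zeta+G$. It is a saddle point, with critical
value
\begin{equation}\label{eq:reduced}
q_\nu(\zeta)=\min_{g_+\in G_+}\ \max_{g_-\in G_-}Q_\nu(\zeta+g_++g_-)\,.
\end{equation}
The quadratic forms $q_\nu$ on $F$ are continuous and nonincreasing in $\nu$,
and the projection to $F$ identifies $\ker Q_\nu$ with $\ker q_\nu$.

\begin{lemma}\label{lem:flow}
The index of $Q$ on closed forms is
\[
\ind(Q|_\ZZ)=\ind q_0-\dim F_-+\sum_{0\le\nu<1}\mu(\nu)\,.
\]
\end{lemma}

\begin{proof}
The ordered eigenvalues of $q_\nu$ are continuous and nonincreasing. By Lemma
\ref{lem:kernel} exactly $\mu(\nu)$ of them vanish at $\nu$, and $\mu(\nu)=0$
for all but finitely many $\nu\in[0,1)$. For $\nu$ close to $1$ we thus have
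$\ind q_\nu=\ind q_0+\sum_{0\le\nu'<1}\mu(\nu')$, and it remains to show that
\[
\ind q_\nu=\dim F_-+\ind(Q|_\ZZ)\,.
\]

For $\zeta\in F_+$ put $q(\zeta)=\min_{G_+}Q(\zeta+g_+)$. Since
$\ZZ=F_+\oplus G_+$ and $Q$ is coercive on $G_+$, the forms $q$ and $Q|_\ZZ$
have the same index. Choosing $g_-=0$ in \eqref{eq:reduced} and using
$Q_\nu\ge Q$ on $\ZZ$, we see that $q_\nu\ge q$ on $F_+$. This gives
$\ind q_\nu\le\dim F_-+\ind(Q|_\ZZ)$.

Conversely, let $V\subset\ZZ$ be a space of maximal dimension on which $Q$ is
negative definite. On coexact forms the $L^2$ norm of the curl is equivalent to
the norm of $\HH$. Hence there are constants $c_1,c_2>0$ such that
\[
Q_\nu(\eta+e)\le-c_1\|\eta\|^2+c_2\|\eta\|\|e\|
+\Big(c_2-\frac{c_1}{1-\nu}\Big)\|e\|^2
\]
for all $\eta\in V$, all coexact $e$, and all $\nu$ close to $1$. For $\nu$
close enough to $1$, the form $Q_\nu$ is thus negative definite on
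$V\oplus F_-\oplus G_-$. Since $V\cap G_+=0$, the projection of $V\oplus F_-$
to $F$ is injective. On its image $q_\nu$ is negative definite, as one sees by
choosing for $g_+$ in \eqref{eq:reduced} the $G_+$--component of $\eta$. This
gives the opposite inequality.
\end{proof}

\begin{theorem}\label{thm:tori}
Let $f\colon T\to\C^2$ be a Hamiltonian stationary torus which is not
homogeneous. Then
\[
\ind f=2I+1\quad\text{and}\quad\nul f=2B-3\,.
\]
\end{theorem}

\begin{proof}
The Hodge star preserves $F$ and $G$. Since $q_0(\zeta)$ is the critical value
of $Q_0$ on $\zeta+G$, equation \eqref{eq:star} gives
$q_0(*\zeta)=-q_0(\zeta)$. So $q_0$ has as many positive as negative
eigenvalues. Now $\dim F=2\dim F_-+2$, where the last summand accounts for the
harmonic forms, and therefore
\[
\ind q_0=\tfrac12(\dim F-\mu(0))=\dim F_-+1-\tfrac12\mu(0)\,.
\]
Lemmas \ref{lem:spectrum}, \ref{lem:kernel} and \ref{lem:flow} then yield
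\[
\ind(Q|_\ZZ)=2I+1\quad\text{and}\quad\dim\ker(Q|_\ZZ)=2B-1\,.
\]
By Lemmas \ref{lem:periods} and \ref{lem:kernel}, the space $\ZZ$ is the direct
sum of the exact forms and a plane contained in $\ker(Q|_\ZZ)$. Restricting $Q$
to exact forms hence preserves the index and lowers the nullity by two.
\end{proof}

\begin{rem}
If one allows holomorphic sections with a unitary multiplier, $\delta$ may be
any point of the unit circle, and the multiplier is determined by the class of
$1+\delta$ in $\C/\Gamma^*$. This is the circle on the spectral curve which is
described in \cite{lr}. It passes $B$ times through the trivial multiplier, and
the open disk which it bounds covers the trivial multiplier $I$ times.
\end{rem}

\section{Examples}
\label{sec:examples}

We now treat the tori which were left out in Theorem \ref{thm:tori}, and
evaluate the formulae on two lattices.

\subsection{Homogeneous tori}

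For $f=v_{\delta,a}$ the function $\rho$ is constant. The two summands of
\eqref{eq:mono} have the frequencies $\xi^\pm=1\pm\delta$ and the squared norms
$\rho/|\xi^\pm|^2$, so that
$c_{jkl}=\sum_\pm\xi^\pm_j\xi^\pm_k\xi^\pm_l/|\xi^\pm|^2$. With
$2\xi_1^\pm=|\xi^\pm|^2$ we obtain $P(\eta)=2|\eta|^2-4\ip\delta\eta^2$. Thus
\eqref{eq:Q} is diagonal in the Fourier modes of $h$, and the mode with
frequency $\xi\in\Gamma^*\setminus\{0\}$ contributes with the sign of
\[
|\xi|^4-4\ip\delta\xi^2=(|\xi-\delta|^2-1)(|\xi+\delta|^2-1)\,.
\]
The closed unit disks around $\pm\delta$ meet only at $0$, and
$\Gamma^*\pm\delta=\Lambda$. This extends the computation of \cite{oh} to
coverings:

\begin{lemma}\label{lem:homogeneous}
A homogeneous torus has index $2I$ and nullity $2B-2$. It is stable if and only
if it is embedded, and in this case $B=4$.
\end{lemma}

\begin{proof}
Only the last sentence remains to be shown. The torus $v_{\delta,a}$ is
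embedded exactly when $\Gamma^*$ is spanned by the orthogonal vectors
$\xi^\pm$. In this case $\Lambda$ consists of the points
$\frac12(k\xi^++l\xi^-)$ with $k,l$ odd, so that $I=0$ and $B=4$. If $\Gamma^*$
is larger, the closed rectangle with vertices $\pm1,\pm\delta$ contains a point
of $\Lambda$ which is not a vertex. This point lies in the open unit disk.
\end{proof}

\subsection{Lattices with one interior point}\label{sec:one}

Since $\Lambda=-\Lambda$, we have $I=1$ if and only if $\Lambda=\Gamma^*$ and
the shortest nonzero vectors of this lattice have length one. Then $\Gamma^*$
is spanned by $1$ and any $\delta=e^{i\alpha}\in\Lambda_+$, and the condition
on the shortest vectors becomes $\frac\pi3\le\alpha\le\frac{2\pi}3$. The
homogeneous tori of index two are therefore the double covers, defined by
$e^{i\beta/2}$, of the product tori with $1/\sqrt3\le r_1/r_2\le\sqrt3$.

A torus which is not homogeneous has $B\ge6$. Its lattice also carries
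homogeneous tori, and so $I\ge1$ by Lemma \ref{lem:homogeneous}. Its index is
thus at least three, with equality exactly on the hexagonal lattice. This
bound is attained by
\[
f=v_{e^{i\pi/3},\,a}+v_{e^{2i\pi/3},\,b}\,,\qquad a,b\ne0\,,
\]
which is an immersion for example when $|b|<|a|$. These tori have nullity nine.

\subsection{A Castro--Urbano family}

The Castro--Urbano family discussed in \cite{lr} has square period lattice and,
in our normalization,
\[
\Lambda=\Big\{\frac{k+il}{3+i}\ \Big|\ k,l\text{ odd}\Big\}\,.
\]
Here $I=4$ and $B=8$. The homogeneous members of the family have index $8$ and
nullity $14$, and all other members have index $9$ and nullity $13$.

\section{Klein bottles}
\label{sec:klein}

Let $f$ be a Hamiltonian stationary Klein bottle. We normalize its orientation
cover $T=\C/\Gamma$ as in Section \ref{sec:holo}. The deck group on $\C$ is
generated by a glide reflection $\tau$ and a translation orthogonal to its
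axis. Since $f\circ\tau=f$ and $\tau$ reverses the orientation, we have
$e^{i\beta}\circ\tau=-e^{i\beta}$. After a translation of $y$ this means
\[
\tau(x,y)=\big(x+\tfrac{m\pi}2,-y\big),\qquad\Gamma=m\pi\Z\oplus i\ell\Z\,,
\]
with $\ell>0$ and an odd integer $m$, which we may take to be positive. Then
\[
\Lambda=\Big\{\frac nm+\frac{2\pi ik}\ell\ \Big|\ n\text{ odd},\ k\in\Z\Big\}\,.
\]
The interval $(-1,1)$ contains $m-1$ points of $\Lambda$. Since $\Lambda_+$ is
not empty we have $m\ge3$, so that $I$ is even and at least two.

The index and the nullity of the Klein bottle are those of $Q$ on
$\tau$--invariant exact forms. On gauged sections the involution
$v\mapsto v\circ\tau$ becomes
\[
\hat\tau\varphi=\sigma i\,(\varphi\circ\tau),\qquad\sigma=(-1)^{(m-1)/2}\,.
\]
It commutes with $D$ and acts on $(X,\eta)$ by pullback. In this section
$\mu(\nu)$ denotes the dimension of the invariant part of $\ker(D-\nu)$.

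\begin{lemma}\label{lem:klein spectrum}
On a Klein bottle,
\[
\sum_{0\le\nu<1}\mu(\nu)=I-1+\sigma\quad\text{and}\quad\mu(1)=B+2\,.
\]
\end{lemma}

\begin{proof}
No point of $\Lambda$ lies on the imaginary axis. If $\delta\in\Lambda$ is not
real, $\hat\tau$ hence interchanges the distinct spaces $V_\delta$ and
$V_{\bar\delta}$, and the four points $\pm\delta,\pm\bar\delta$ contribute $4$
to $\mu(|\delta|)$. This accounts for $I-(m-1)$ in the sum and for $B-2$ in
$\mu(1)$.

The invariant sections which do not depend on $y$ are spanned by
$v=e^{4inx/m}a$ with $n\in\Z$ and $a\in\C^2$, and these have the eigenvalue
$1-4n/m$. They contribute $4\lfloor m/4\rfloor=m-2+\sigma$ to the sum and $4$
to $\mu(1)$.
\end{proof}

Lemma \ref{lem:flow} and its proof remain valid for invariant forms. However,
the Hodge star turns invariant forms into anti--invariant ones, so that
\eqref{eq:star} no longer determines $\ind q_0$. We connect the two spaces by a
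path of multipliers.

For this we complexify forms and sections with a new imaginary unit $\iota$,
which commutes with $i,J,K$, and extend all quadratic forms to Hermitian forms.
Until the end of the next proof, dimensions and indices are complex. For
$s\in[0,1]$ let $\HH^s$ be the space of complex 1--forms on $\C$, locally of
class $W^{1,2}$, which have period $\ell$ in $y$ and satisfy
$\tau^*\eta=e^{\pi\iota s}\eta$. The corresponding sections satisfy
$\hat\tau\varphi=e^{\pi\iota s}\varphi$. Since the multiplier is unitary, all
integrands are still $\Gamma$--periodic, and \eqref{eq:identity} and
\eqref{eq:squares} continue to hold.

The forms in $\HH^s$ have the frequencies
\[
(\xi_1,\pm\xi_2)=\Big(\frac{2(s+n)}m,\pm\frac{2\pi k}\ell\Big),\qquad
n,k\in\Z,\ k\ge0\,.
\]
Each pair $(n,k)$ with $k>0$ gives one exact and one coexact form. For $k=0$
there is only one form, namely $e^{\iota\xi_1x}dx$ if $n$ is even and
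$e^{\iota\xi_1x}dy$ if $n$ is odd. For a large integer $R$ let $F^s$ be spanned
by the forms with $-R\le n<R$ and $k\le R$, and let $G^s$ be the closed span of
the others. The estimates preceding \eqref{eq:reduced} are uniform in $s$, and
we let $q^s$ be the reduction of $Q_0$ to $F^s$. Multiplication by
$e^{2\iota sx/m}$ identifies $F^0$ with $F^s$ and $G^0$ with $G^s$, and in this
trivialization $q^s$ depends smoothly on $s$. The space $F=F^0$ is an
admissible choice in Lemma \ref{lem:flow}, with $q_0=q^0$. Since $n$ takes as
many even as odd values, we have $\dim F=2\dim F_-$.

\begin{lemma}\label{lem:twist}
On a Klein bottle, $\ind q_0-\dim F_-=-\sigma$.
\end{lemma}

\begin{proof}
As before, $\ker q^s$ is isomorphic to the kernel of $D$ on sections with
$\hat\tau\varphi=e^{\pi\iota s}\varphi$. An element of this kernel is bounded
and harmonic on $\C$, hence a constant $a$ with $\sigma ia=e^{\pi\iota s}a$.
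Thus $q^s$ is nondegenerate for $s\ne\frac12$, whereas for $s=\frac12$ its
kernel corresponds to the 2--dimensional space of all $a$ with
$ia=\sigma\iota a$.

For such $a$ the section $\varphi_s=e^{\iota(2s-1)x/m}a$ has the multiplier
$e^{\pi\iota s}$, and
\[
D\varphi_s=-\sigma\,\frac{2s-1}m\,\varphi_s\,.
\]
Write $\varphi_s=(X_s,\eta_s)$ and let $\zeta_s$ be the component of $\eta_s$
in $F^s$. By \eqref{eq:squares}, $q^s(\zeta_s)$ is the critical value of
$\DD_0$ on the affine space $\varphi_s+(L^2\times G^s)$. On $L^2\times G^s$ the
form $\DD_0$ is invertible, uniformly in $s$, and its differential at
$\varphi_s$ is $O(|2s-1|)$. Consequently
\[
q^s(\zeta_s)=\DD_0(\varphi_s)+O(|2s-1|^2)
=-2\sigma\,\frac{2s-1}m\int|a|^2+O(|2s-1|^2)\,.
\]
Since $\zeta_{1/2}\in\ker q^{1/2}$, the derivative of the left hand side at
$s=\frac12$ is $(\partial_sq^s)(\zeta_{1/2})$. Hence $\partial_sq^s$ is
definite on $\ker q^{1/2}$, with sign $-\sigma$; this is the crossing form of
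\cite{rs}. Two eigenvalues therefore pass through zero in the same direction,
and
\[
\ind q^1-\ind q^0=2\sigma\,.
\]

On the other hand, let the bar denote conjugation with respect to $\iota$. The
antilinear map $\eta\mapsto*\bar\eta$ takes $\HH^0$ to $\HH^1$ and replaces $n$
by $-1-n$. It thus takes $F^0$ to $F^1$ and $G^0$ to $G^1$, and it reverses the
sign of $Q_0$ by \eqref{eq:star}. This gives
$\ind q^1+\ind q^0=\dim F=2\dim F_-$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:klein}
Every Hamiltonian stationary Klein bottle $f$ in $\C^2$ has
\[
\ind f=I-1\quad\text{and}\quad\nul f=B+1\,.
\]
In particular, it is unstable.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:flow}, \ref{lem:klein spectrum} and \ref{lem:twist}, the
index of $Q$ on invariant closed forms is $I-1$. The section $f_y$ is
anti--invariant, so that by Lemma \ref{lem:kernel} the nullity on invariant
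closed forms is $\mu(1)=B+2$. The first Betti number of the Klein bottle is
one, and the invariant form $\eta_f$ lies in the kernel and is not exact by
Lemma \ref{lem:periods}. Restricting to exact forms hence preserves the index
and lowers the nullity by one. Finally, we have seen that $I\ge2$.
\end{proof}

If $I=2$ then $m=3$, and the points $\frac13(\pm1+2\sqrt2\,i)$ of $\Lambda_+$
must lie in the first row of $\Lambda$, that is $2\pi/\ell=2\sqrt2/3$.
Conversely, this lattice has $I=2$ and $B=6$. One checks that
\begin{equation}\label{eq:bottle}
f_0=\Big(e^{4ix/3}\cos\tfrac{2\sqrt2}3y,\
-\sqrt2\,i\,e^{2ix/3}\sin\tfrac{2\sqrt2}3y\Big)
\end{equation}
is a $\tau$--invariant immersion which solves \eqref{eq:holo}. It is one of the
known Klein bottles, see \cite{hr_spinors}, \cite{mironov}. Real multiples of
elements of $SU(2)$ commute with $i$ and $J$, and $\mu(1)=8$. So every
nonconstant invariant holomorphic section is of the form $Uf_0+b$ with
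$U\in\R_+SU(2)$ and $b\in\C^2$, and we obtain:

\begin{cor}\label{cor:bottle}
Up to unitary motions and scaling, \eqref{eq:bottle} is the only Hamiltonian
stationary Klein bottle of index one.
\end{cor}

\section{Stability and rigidity}

A closed Hamiltonian stationary surface with $\chi(M)\ge0$ is a torus or a
Klein bottle. Theorems \ref{thm:tori} and \ref{thm:klein} and Lemma
\ref{lem:homogeneous} therefore cover all these surfaces. Together with Section
\ref{sec:one} and Corollary \ref{cor:bottle} they give:

\begin{theorem}\label{thm:stable}
Let $f\colon M\to\C^2$ be a Hamiltonian stationary Lagrangian immersion of a
closed surface with $\chi(M)\ge0$. Then $\ind f$ is even if and only if $f$
covers a product torus. Moreover:
\begin{enumerate}
\item $f$ is stable if and only if it is an embedding onto a product torus;
\item $\ind f=1$ if and only if $f$ is, up to unitary motions and scaling, the
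Klein bottle \eqref{eq:bottle};
\item $\ind f=2$ if and only if $f$ is the double cover defined by
$e^{i\beta/2}$ of a product torus with $1/\sqrt3\le r_1/r_2\le\sqrt3$.
\end{enumerate}
\end{theorem}

Chekanov \cite{chekanov} constructed embedded Lagrangian tori in $\C^2$ which
are not Hamiltonian isotopic to any product torus. By Viterbo \cite{viterbo},
the area is bounded below by a positive constant on the Hamiltonian isotopy
class of every embedded Lagrangian torus. A local minimizer in such a class is
Hamiltonian stationary and stable, and so we have:

\begin{cor}
A smooth embedded Lagrangian torus in $\C^2$ which locally minimizes the area
in its Hamiltonian isotopy class is a product torus. In particular, the infimum
of the area in the class of a Chekanov torus is positive and is not attained.
\end{cor}

The 8--dimensional group of unitary motions acts by Hamiltonian isometries, and
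its Lie algebra contributes to the kernel of $Q$. Following \cite{jls}, we call
$f$ \emph{Hamiltonian rigid} if this contribution is the whole kernel.

\begin{cor}
A Hamiltonian stationary torus is Hamiltonian rigid if and only if $B=4$, in
which case it is homogeneous. A Hamiltonian stationary Klein bottle is
Hamiltonian rigid if and only if $B=6$.
\end{cor}

\begin{proof}
The contribution of the motions has dimension $8-d$, where $d$ is the dimension
of the space of infinitesimal motions tangent to $f$. Such a motion is
determined by the Killing field which it induces on $M$, since a complex affine
map which vanishes on a Lagrangian surface is zero. Thus $d=2$ for a
homogeneous torus, whose nullity is $2B-2$. The other tori have $B\ge6$ and
nullity at least nine. A Klein bottle has $d\le1$, and $B-2$ is a positive
multiple of four. Its nullity is $7\le8-d$ if $B=6$, and at least $11$
otherwise.
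\end{proof}

Finally, we compare the index with the Willmore energy
$W=\frac14\int_M|H|^2dA$. Thin product tori are stable and have arbitrarily
large energy. Away from the homogeneous tori, the two quantities control each
other:

\begin{cor}
Every Hamiltonian stationary torus in $\C^2$ which is not homogeneous satisfies
\[
\frac W{24\pi}<\ind f<\frac W\pi-7\,.
\]
\end{cor}

\begin{proof}
Since $\beta=2x$, the energy $W$ is the flat area of $\C/\Gamma$, and
$\Gamma^*$ has covolume $4\pi^2/W$. The convex hull of the $I+B$ points of
$\Lambda$ in the closed unit disk has area less than $\pi$, so that Pick's
formula gives $\frac12(I+B)-1<W/4\pi$. With $B\ge6$ and Theorem \ref{thm:tori}
this is the upper bound.

Among six points on the unit circle, two have distance at most one. A shortest
nonzero vector of $\Gamma^*$ therefore has length $a\le1$. The set $\Lambda$
lies on lines parallel to this vector, at mutual distance $b$ with
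$ab=4\pi^2/W$. At least three of these lines meet the unit circle, so $b\le1$.
The $a\times b$ rectangles centered at the points of $\Lambda$ cover the plane
and have circumradius at most $1/\sqrt2$. Those with center in the open unit
disk hence cover the open disk of radius $1-1/\sqrt2$. It follows that
\[
2I\ge\Big(1-\frac1{\sqrt2}\Big)^2\frac W{2\pi}>\frac W{24\pi}\,.\qedhere
\]
\end{proof}

\begin{rem}
On a closed oriented surface of genus at least two the form $d\beta$ has zeros.
The flat metric in which $D$ has constant coefficients then has cone points,
and the spectrum of $D$ is no longer given by a lattice. Our argument does not
decide whether a stable surface with $\chi(M)<0$ exists.
\end{rem}

\end{document}
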